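\documentclass[onecolumn,aps,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{dsfont}
\usepackage{physics}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{protocol}{Protocol}
\newcommand{\id}{\mathds{1}}
\newcommand{\Tg}{T_{\rm good}}
\newcommand{\Tb}{T_{\rm bad}}

\begin{document}

\title{Purity testing protocols with optimal communication from the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A purity testing protocol (PTP) lets two parties check that they share $n$ EPR pairs while keeping most of the pairs. The constructions based on classical linear codes take $n=rs$ pairs, sacrifice $s$ of them and, with $2^s+1$ keys, have error $(2r-1)/(2^s+1)$. In this paper, we give an explicit and efficient PTP with the same number of keys and sacrificed pairs whose error is at most $4/(2^s+1)$ for every $r$. It uses non-stabilizer codes obtained from the projective line over $GF(2^n)$. We also prove that no PTP with the same classical communication, however many rounds it uses, can improve this error by more than a factor $1+O(2^{-s})$ as the number of output pairs grows. We apply the construction to error detection, entanglement purification and quantum message authentication.
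\end{abstract}

\maketitle

\section{Introduction}

Shared Einstein-Podolsky-Rosen (EPR) pairs are a basic resource of quantum communication. With them, a classical channel suffices to transmit quantum states~\cite{teleport}, and the security of quantum key distribution can be reduced to their presence~\cite{LoChau,ShorPreskill}. If the pairs arrive through a channel that an adversary may control, the users (Alice and Bob) have to test them, and they cannot assume any model for the noise.

Purity testing protocols (PTPs) solve this problem with local operations and classical communication (LOCC). They go back to the hashing method of~\cite{BDSW} and were formalized by Barnum {\it et al.}~\cite{Barnum} for quantum message authentication. Ambainis, Smith and Yang used them for entanglement purification~\cite{ASY}. A PTP has two costs: the pairs that it sacrifices and the classical bits that it sends. The second cost includes the key that selects the test.

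Most known PTPs are built from families of stabilizer codes. For $n=rs$ pairs and $q=2^s$, the family in~\cite{Barnum} has $q+1$ codes, sacrifices $s$ pairs and has error $(2r-1)/(q+1)$. Tr\'enyi, Ball, Glynn and Curty~\cite{TBGC} showed that every linear code $[c,2r,d]_q$ gives a family of $c$ stabilizer codes with error $1-d/c$. By the Singleton bound, this is at least $(2r-1)/c$. Other stabilizer families allow key recycling~\cite{Portmann} or have low-weight checks~\cite{Mittal}. For all of them, the communication needed for a fixed error grows with $n$ (see Proposition~\ref{prop:stab} below).

Aharonov {\it et al.}~\cite{AHL} removed the dependence on $n$ with a two-stage scheme. They first test a few pairs with the protocol of~\cite{Barnum}, and then use these pairs to test the others with a quantum expander. For error $\epsilon$, their classical protocol sends $(8+o(1))\log_2(1/\epsilon)$ bits, consumes as many pairs, and runs in time exponential in $n$. Their efficient version has a larger, unspecified constant. Better expanders reduce these constants, but each of the two stages still costs pairs and bits. In the other direction, Ambainis and Yang~\cite{AY} proved a lower bound of about $\log_2(1/\epsilon)$ bits for entanglement purification, which is tight if shared randomness is free.

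In this paper we determine the optimal communication, and we attain it with an explicit and efficient single-stage protocol. With the same $q+1$ keys and the same code parameters $[[rs,rs-s]]$ as in~\cite{Barnum,TBGC}, the error is at most
\begin{equation}
\frac{4}{q+1}\qquad\text{instead of}\qquad\frac{2r-1}{q+1}.
\end{equation}
With $q$ keys, the protocol sends $2s$ bits and has error at most $4/q$ (Theorem~\ref{thm:main}). Conversely, any PTP that sends $2s\geq6$ bits has error at least $4q/(q+1)^2-o(1)$ as the number of output pairs grows (Theorem~\ref{thm:lower}). The constant $4$ is therefore asymptotically optimal among all LOCC protocols. Table~\ref{tab} summarizes the comparison.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Protocol & Classical bits & Sacrificed pairs & Efficient\\ \hline
Reed-Solomon family~\cite{Barnum,TBGC} & $2L+2\log_2 r+O(1)$ & $L+\log_2 r+O(1)$ & yes\\
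Two-stage scheme~\cite{AHL} & $(8+o(1))L$ & $(8+o(1))L$ & no\\
Two-stage scheme~\cite{AHL} & $O(L)$ & $O(L)$ & yes\\
Theorem~\ref{thm:main} & $2\lceil L\rceil+4$ & $\lceil L\rceil+2$ & yes\\ \hline
Lower bound, Theorem~\ref{thm:lower} & $2L+4-o(1)$ & $L-o(1)$ & \\ \hline
\end{tabular}
\caption{Costs of reaching error $\epsilon=2^{-L}$. In the first and fourth rows $n=rs$, where $s$ is the number of sacrificed pairs. In the last row the number of output pairs tends to infinity first, and then $\epsilon\to0$.}
\label{tab}
\end{table}

Our proofs draw on several earlier ideas. The spectral estimate behind the construction rests on Drinfeld's theorem~\cite{Drinfeld}, in the way that Morgenstern used it to build bounded concentrators~\cite{MorDiag,MorConc}. Transferring a spectral bound from a group to an irreducible representation is a known route to quantum expanders~\cite{BST,Harrow}, and it has recently given efficient ones at or near the Ramanujan bound~\cite{IJJS,Jain}. Those expanders are mixtures of unitaries, whereas a PTP needs measurements that leave a whole number of EPR pairs intact. We obtain such measurements from unipotent subgroups acting in the Steinberg representation. The lower bound uses Chebyshev polynomials, as do diameter bounds for graphs~\cite{LPS} and the Schmidt rank arguments for area laws~\cite{AKLV}.

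Section~\ref{sec:PTP} gives the definitions and shows the limitation of stabilizer codes. The construction is in Section~\ref{sec:geo}, and the lower bounds are in Section~\ref{sec:opt}. Section~\ref{sec:app} treats the applications and Section~\ref{sec:con} concludes. Appendix~\ref{app:ram} explains how the number-theoretic input follows from the literature, and Appendix~\ref{app:circ} gives the circuit.

\section{Purity testing protocols}\label{sec:PTP}

Let $\ket{\Phi_n}=2^{-n/2}\sum_x\ket{x}\ket{x}$ be the state of $n$ EPR pairs, and let $\Phi_n$ be its projector.

\begin{definition}[\cite{Barnum}]\label{def:PTP}
A PTP from $n$ to $m\geq1$ pairs with error $\epsilon$ is an LOCC operation $\mathcal O$ that takes $n$ qubits from each party and returns $m$ qubits to each, together with a flag qubit held by Alice. The flag has basis states $\ket{\rm ACC}$ and $\ket{\rm REJ}$, and the following conditions hold.
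\begin{enumerate}
\item Completeness: $\mathcal O(\Phi_n)=\Phi_m\otimes\ketbra{\rm ACC}$.
\item Soundness: $\Tr\big[\big((\id-\Phi_m)\otimes\ketbra{\rm ACC}\big)\mathcal O(\rho)\big]\leq\epsilon$ for every state $\rho$.
\end{enumerate}
\end{definition}

The parties may use private randomness, but any randomness that they share is counted as communication. A transcript is the list of all messages sent, so a protocol that sends $b$ bits has at most $2^b$ transcripts.

We describe a PTP by the positive operators
\begin{equation}
T=\mathcal O^\dagger(\id\otimes\ketbra{\rm ACC}),\qquad \Tg=\mathcal O^\dagger(\Phi_m\otimes\ketbra{\rm ACC}),\qquad \Tb=T-\Tg .
\end{equation}
They satisfy $\Tg\leq T\leq\id$. By completeness, $T$ and $\Tg$ both fix $\ket{\Phi_n}$. Hence $\Tg\geq\Phi_n$, and soundness is equivalent to
\begin{equation}\label{eq:bad}
\Tb\leq\epsilon\,(\id-\Phi_n).
\end{equation}

We next extend purity testing codes (PTCs) beyond the stabilizer formalism. Let $n=m+s$ and $q=2^s$, and let $\{V_k\}_{k\in\mathcal K}$ be a family of $c$ unitaries on $n$ qubits. Each $V_k$ splits the Hilbert space into $q$ code spaces of dimension $2^m$. Their projectors are
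\begin{equation}
P_{k,y}=V_k^\dagger(\ketbra{y}\otimes\id)V_k ,
\end{equation}
where $y\in\{0,1\}^s$ is the syndrome.

\begin{protocol}\label{prot:test}
Bob draws $k\in\mathcal K$ uniformly and applies the complex conjugate $\overline{V_k}$. He measures his first $s$ qubits, and sends $k$ and the outcome to Alice. She applies $V_k$, measures her first $s$ qubits, and accepts if the two outcomes agree. The remaining qubits are the output.
\end{protocol}

This protocol has $cq$ transcripts. It is complete, because $V_k\otimes\overline{V_k}$ fixes $\ket{\Phi_n}$. Its acceptance operator is
\begin{equation}\label{eq:Pi}
T=\frac1c\sum_{k\in\mathcal K}\Pi_k,\qquad \Pi_k=\sum_yP_{k,y}\otimes\overline{P_{k,y}} .
\end{equation}

\begin{definition}\label{def:PTC}
The family $\{V_k\}$ is an $[[n,m]]$ PTC with error $\epsilon$ if Protocol~\ref{prot:test} has error $\epsilon$. It is a strong PTC with error $\epsilon$ if $\|T-\Phi_n\|\leq\epsilon$.
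\end{definition}

A strong PTC is a PTC with the same error, since $\Tb\leq T-\Phi_n$. If the $V_k$ are Clifford unitaries, all these operators are diagonal in the Bell basis, and we recover the stabilizer PTCs and strong stabilizer PTCs of~\cite{Barnum,Portmann,TBGC}. A counting argument shows that no choice of stabilizers removes the dependence on $r$.

\begin{proposition}\label{prop:stab}
Let $r\geq2$. A stabilizer $[[rs,rs-s]]$ PTC with $c$ keys has error at least $\min\{1,r/c\}$. If $c=q+1$, its error is at least $\min\{2r-2,q\}/(q+1)$.
\end{proposition}

\begin{proof}
Fix $j$ of the codes. Up to phases, the Pauli operators form a vector space of dimension $2rs$ over $GF(2)$, and commuting with the $j$ stabilizer groups imposes at most $js$ linear conditions. So at least $q^{2r-j}$ Pauli operators go undetected by all $j$ codes. At most $1+j(q-1)$ of them lie in one of the stabilizer groups.

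If $q^{2r-j}>1+j(q-1)$, some Pauli operator $E$ is thus an undetected nontrivial logical error for all $j$ codes. The input $(E\otimes\id)\ket{\Phi_n}$ then shows that $\epsilon\geq j/c$. The inequality holds for $j=\min\{r,c\}$, because $q^r>1+r(q-1)$. It holds for $j=\min\{2r-2,q\}$, because $q^2>1+q(q-1)$.
\end{proof}

\section{Geometrical construction}\label{sec:geo}

Let $q=2^s$, $n=rs$ with $r\geq2$, and $N=2^n$. We label the computational basis of $n$ qubits by $GF(N)$, which contains $GF(q)$. Fix $\theta\in GF(N)$ that generates $GF(N)$ over $GF(q)$. In particular, $\theta\neq0$. We write field elements as bit strings in a basis over $GF(2)$ whose first $s$ elements span $\theta\,GF(q)$.

The group $H=SL_2(GF(N))$ acts on the projective line $PG(1,N)=GF(N)\cup\{\infty\}$ by fractional linear maps. We use the matrices
\begin{equation}
u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix},
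\end{equation}
which act as $x\mapsto x+b$ and $x\mapsto1/x$. Both lie in $H$, since the characteristic is $2$. The keys are the $q+1$ points of the subline $PG(1,q)$. Put $h_\infty=\id$ and $h_k=u(k)w$ for $k\in GF(q)$, so that $h_k$ sends $\infty$ to $k$. To each key we attach a subgroup of order $q$,
\begin{equation}
G_k=h_k\,\{u(a\theta):a\in GF(q)\}\,h_k^{-1}.
\end{equation}

The line has $N+1$ points, so its permutation representation $M_g\ket{x}=\ket{gx}$ has one dimension too many to act on $n$ qubits. We therefore restrict it to the vectors whose coordinates sum to zero. This is the Steinberg representation. It has dimension $N$, and it is irreducible because $H$ is doubly transitive on the line. Let $\ket{+}=N^{-1/2}\sum_{x\in GF(N)}\ket{x}$. An isometry $J$ from the $n$ qubits onto the sum-zero subspace is given by
\begin{equation}\label{eq:J}
J\ket{\psi}=\ket{\psi}\ \ \text{for }\ket\psi\perp\ket{+},\qquad J\ket{+}=\frac{\ket{+}-\sqrt N\ket{\infty}}{\sqrt{N+1}} .
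\end{equation}
Thus $\pi(g)=J^\dagger M_gJ$ is an irreducible representation of $H$ by real orthogonal matrices on $n$ qubits.

A permutation of $GF(N)$, extended so as to fix $\infty$, commutes with $J$. In particular, $\pi(u(b))\ket{x}=\ket{x+b}$. By our choice of basis, the operators $\pi(u(a\theta))$ with $a\in GF(q)$ are exactly the products of $\sigma_x$ on the first $s$ qubits. We define
\begin{equation}\label{eq:V}
V_k=\mathsf{Had}_s\;\pi(h_k)^{-1},\qquad k\in PG(1,q),
\end{equation}
where $\mathsf{Had}_s$ applies a Hadamard gate to each of the first $s$ qubits. For $k\in GF(q)$, the unitary $\pi(h_k)^{-1}$ is the map $x\mapsto1/(x+k)$, combined with one reflection that accounts for the point at infinity (see Appendix~\ref{app:circ}). So each party adds the key, inverts in the field, and measures $s$ qubits in the $\sigma_x$ basis.

The analysis takes place on the Bruhat-Tits tree $\mathcal T$ of the field $K=GF(q)((1/t))$. We recall the facts that we need from~\cite[Ch.~II, \S1]{Serre}. Let $R=GF(q)[[1/t]]$. The vertices of $\mathcal T$ are the $R$-lattices in $K^2$ up to scaling, and each has $q+1$ neighbours. The group $SL_2(GF(q)[t])$ acts on $\mathcal T$ and preserves its two colour classes. The vertices $o=[R\oplus R]$ and $v_\infty=[tR\oplus R]$ are adjacent, and their stabilizers are
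\begin{equation}\label{eq:stab}
SL_2(GF(q))\qquad\text{and}\qquad\left\{\begin{pmatrix}\alpha&a_0+a_1t\\0&\alpha^{-1}\end{pmatrix}:\ \alpha\in GF(q)^\times,\ a_0,a_1\in GF(q)\right\},
\end{equation}
respectively. The neighbours of $o$ are the vertices $v_k=h_kv_\infty$ with $k\in PG(1,q)$.

For a nonconstant polynomial $g\in GF(q)[t]$, let $\Gamma(g)$ be the kernel of reduction modulo $g$ in $SL_2(GF(q)[t])$. For $\Gamma(g)$-invariant functions on the vertices, put
\begin{equation}
\|f\|^2=\sum_{v\in\Gamma(g)\backslash\mathcal T}\frac{|f(v)|^2}{|{\rm Stab}_{\Gamma(g)}(v)|},\qquad(\mathsf Af)(v)=\sum_{v'\sim v}f(v').
\end{equation}

\begin{fact}[\cite{Drinfeld,MorDiag}]\label{fact}
If $f$ is $\Gamma(g)$-invariant, has finite norm, and is orthogonal to the indicator functions of both colour classes, then $\|\mathsf Af\|\leq2\sqrt q\,\|f\|$.
\end{fact}

This is the only deep result that we use. It extends to vector-valued functions, by applying it to each coordinate. The next theorem is a representation-theoretic form of Morgenstern's concentrator estimate~\cite{MorConc}. The coset description of the quotient graphs in that paper needs a correction in characteristic~$2$~\cite{CCM}, so we argue directly from Fact~\ref{fact}.

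\begin{theorem}\label{thm:group}
Let $\mu$ be a finite-dimensional unitary representation of $H$ with no nonzero invariant vector. Let $E_k=q^{-1}\sum_{g\in G_k}\mu(g)$ be the projector onto the vectors fixed by $G_k$. Then
\begin{equation}
\sum_{k\in PG(1,q)}E_k\leq4\cdot\id .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma=\Gamma(t)$, and let $\gamma\mapsto\hat\gamma$ be the homomorphism $\Gamma\to H$ that sets $t=\theta$. As $p$ ranges over $GF(q)[t]$, the element $\theta p(\theta)$ takes every value in $GF(N)$. So the image contains all the matrices $u(b)$ and their transposes, and these generate $H$. The kernel is $\Gamma'=\Gamma(t\varphi)$, where $\varphi$ is the minimal polynomial of $\theta$ over $GF(q)$.

By Eq.~\eqref{eq:stab} and the normality of $\Gamma$, the stabilizer of $o$ in $\Gamma$ is trivial, and that of $v_k$ is
\begin{equation}
S_k=h_k\,\{u(at):a\in GF(q)\}\,h_k^{-1}.
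\end{equation}
Setting $t=\theta$ maps $S_k$ isomorphically onto $G_k$. Hence $\Gamma'$ acts freely on the orbits $\Gamma o$ and $\Gamma v_k$. It splits them into $|H|$ and $|H|/q$ orbits, respectively.

The vertices $v_k$ lie in different $\Gamma$-orbits. Indeed, if $\gamma v_k=v_l$ with $\gamma\in\Gamma$, then $h_l^{-1}\gamma h_k$ fixes $v_\infty$ and is therefore upper triangular. Reducing modulo $t$ shows that $h_l^{-1}h_k$ is upper triangular, so that $k=l$. Now $\gamma o$ is adjacent to $v_k$ exactly when $\gamma^{-1}v_k$ is one of the $v_l$. By what we have just shown, this happens exactly when $\gamma\in S_k$.

Given a vector $\xi$, define $f(\gamma o)=\mu(\hat\gamma)\xi$ for $\gamma\in\Gamma$, and let $f$ vanish outside $\Gamma o$. This function is $\Gamma'$-invariant, and $\|f\|^2=|H|\,\|\xi\|^2$. It is supported on one colour class. Moreover, $\sum_{h\in H}\mu(h)\xi=0$, because this sum is an invariant vector. So Fact~\ref{fact} applies to $f$. By the previous paragraph,
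\begin{equation}
(\mathsf Af)(\gamma v_k)=\sum_{g\in S_k}f(\gamma go)=q\,\mu(\hat\gamma)E_k\xi .
\end{equation}
Summing over the $\Gamma'$-orbits in the disjoint sets $\Gamma v_k$ gives
\begin{equation}
\sum_k\frac{|H|}{q}\,q^2\,\|E_k\xi\|^2\leq\|\mathsf Af\|^2\leq4q\,|H|\,\|\xi\|^2 .
\end{equation}
That is, $\sum_k\bra{\xi}E_k\ket{\xi}\leq4\|\xi\|^2$.
\end{proof}

\begin{theorem}\label{thm:ptc}
For every nonempty $\mathcal K\subseteq PG(1,q)$, the unitaries $\{V_k\}_{k\in\mathcal K}$ of Eq.~\eqref{eq:V} form a strong $[[rs,rs-s]]$ PTC with error $4/|\mathcal K|$.
\end{theorem}

\begin{proof}
Write $g_{k,a}=h_ku(a\theta)h_k^{-1}$. Measuring the first $s$ qubits in the $\sigma_x$ basis is the joint measurement of the operators $\pi(u(a\theta))$. Therefore
\begin{equation}
P_{k,y}=\frac1q\sum_{a\in GF(q)}\chi_y(a)\,\pi(g_{k,a}),
\end{equation}
where $\chi_y$ runs over the $q$ additive characters of $GF(q)$. All these matrices are real. The orthogonality of characters turns Eq.~\eqref{eq:Pi} into
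\begin{equation}
\Pi_k=\frac1q\sum_{g\in G_k}\pi(g)\otimes\pi(g).
\end{equation}
The vector $(Y\otimes\id)\ket{\Phi_n}$ is invariant under $\pi\otimes\pi$ exactly when $Y$ commutes with $\pi$. By Schur's lemma, the invariant vectors are thus the multiples of $\ket{\Phi_n}$. Apply Theorem~\ref{thm:group} to the restriction of $\pi\otimes\pi$ to the orthogonal complement of $\ket{\Phi_n}$. It gives $\sum_{k\in PG(1,q)}(\Pi_k-\Phi_n)\leq4\cdot\id$. Each term is positive semidefinite, so the bound also holds for the sum over $\mathcal K$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $s\geq1$ and $r\geq2$ there are explicit one-way PTPs from $rs$ to $rs-s$ pairs with the following parameters:
\begin{enumerate}
\item $2^s+1$ keys and error $4/(2^s+1)$;
\item $2^s$ keys, $2s$ bits of communication in total, and error $4/2^s$.
\end{enumerate}
Each party uses $O(n^3)$ one- and two-qubit gates, where $n=rs$.
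\end{theorem}

\begin{proof}
Run Protocol~\ref{prot:test} with the codes of Theorem~\ref{thm:ptc}, taking $\mathcal K=PG(1,q)$ or $\mathcal K=GF(q)$. The gates are counted in Appendix~\ref{app:circ}.
\end{proof}

For $r\geq3$, the first protocol has a smaller error than the construction of~\cite{TBGC} gives for any linear code of length $q+1$. For $r\geq4$ and $q\geq8$, Proposition~\ref{prop:stab} shows that it beats every stabilizer PTC with the same parameters.

Like the constructions in~\cite{Barnum,TBGC}, Theorem~\ref{thm:main} requires $s$ to divide $n$. There are two ways to lift this restriction. The first keeps the error and uses some extra pairs.

\begin{corollary}\label{cor:m}
For all $m,s\geq1$ there is an explicit PTP from fewer than $m+2s$ pairs to $m$ pairs that sends $2s$ bits and has error $4/2^s$.
\end{corollary}

\begin{proof}
Take $r=\lceil m/s\rceil+1$ and discard the surplus output pairs. Discarding pairs cannot increase the error.
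\end{proof}

The second sacrifices exactly $s$ pairs and loses a polynomial factor in the error.

\begin{corollary}\label{cor:n}
For all $n>s\geq1$ there is an explicit one-way PTP from $n$ to $n-s$ pairs that sends $2s$ bits and has error $(1+s/2)^4\,2^{-s}$.
\end{corollary}

\begin{proof}
Suppose that a PTP with error $\epsilon_2$ is run on the output of a PTP with error $\epsilon_1$, and that Alice accepts only if both accept. Equation~\eqref{eq:bad} for the second protocol, followed by the soundness of the first, shows that the composition has error $\epsilon_1\epsilon_2$.

Let $z$ be an integer in $[n-s,n]$ that is divisible by the highest power of two, say $2^v$. Put $a_1=n-z$ and $a_2=z-(n-s)$. Both are smaller than $2^v$, since otherwise one of $z\pm2^v$ would lie in the interval and be divisible by $2^{v+1}$. Go from $n$ to $z$ by subtracting the powers of two in the binary expansion of $a_1$, in increasing order. Then go from $z$ to $n-s$ by subtracting those of $a_2$, in decreasing order.

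Each step size $s_i$ divides the current number of pairs and is smaller than it. So the second protocol of Theorem~\ref{thm:main} performs that step with $2s_i$ bits and error $4\cdot2^{-s_i}$. The number of steps is at most $\log_2(a_1+1)+\log_2(a_2+1)\leq2\log_2(1+s/2)$, which gives the stated error. Bob's operations never depend on Alice's outcomes, so he can send everything in one message.
\end{proof}

\section{Optimality}\label{sec:opt}

The bounds in this section hold for every PTP in the sense of Definition~\ref{def:PTP}. The protocol may be interactive and need not come from a code.

\begin{theorem}\label{thm:lower}
Consider a PTP from $n$ to $m\geq1$ pairs with error $\epsilon$ and at most $D$ transcripts. Then
\begin{equation}\label{eq:low1}
\epsilon\geq(1-2^{-m})\max\left\{2^{-(n-m)},\,D^{-1/2}\right\}.
\end{equation}
Moreover, if $D\geq36$ and $\ell\geq1$ is an integer with $8D^\ell\leq2^m$, then
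\begin{equation}\label{eq:low2}
\epsilon\geq\frac{4\beta}{(1+\beta)^2},\qquad\beta=4^{1/\ell}\sqrt D .
\end{equation}
\end{theorem}

\begin{proof}
Put $N=2^n$ and $M=2^m$. Let $\tau$ denote the trace divided by the dimension of the space on which it is taken. For a fixed transcript, the accepting branch of the protocol is a tensor product of two local completely positive maps. Hence
\begin{equation}
T=\sum_{x=1}^DA_x\otimes B_x,\qquad A_x,B_x\geq0 .
\end{equation}
Let $\alpha$ be the largest acceptance probability of a separable input. For such an input the accepted output is separable, so its fidelity with $\ket{\Phi_m}$ is at most $1/M$. Applying this to the best separable input and to the maximally mixed input, we get
\begin{equation}\label{eq:sep}
\epsilon\geq(1-1/M)\,\alpha,\qquad\tau(\Tg)\leq\tau(T)/M,\qquad\tau(T)\leq\alpha .
\end{equation}

The bound on the number of pairs follows by a standard argument (compare~\cite{Rains}). Let $K_i\otimes L_i$ be Kraus operators of the accepting branch. Completeness and the Cauchy-Schwarz inequality give
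\begin{equation}
1=\sum_i\frac{|\Tr(K_iL_i^{\mathsf T})|^2}{NM}\leq\sum_i\frac{\Tr(K_i^\dagger K_i)\Tr(L_i^\dagger L_i)}{NM}=\frac NM\,\tau(T).
\end{equation}
Thus $\alpha\geq M/N$. Next, the product of top eigenvectors of $A_x$ and $B_x$ is a separable input, so $\|A_x\|\,\|B_x\|\leq\alpha$. Since $\bra{\Phi_n}A\otimes B\ket{\Phi_n}=\tau(AB^{\mathsf T})$, completeness gives
\begin{equation}
1=\Big(\sum_x\tau(A_xB_x^{\mathsf T})\Big)^2\leq D\sum_x\tau(A_x^2)\,\tau(B_x^2)\leq D\alpha\sum_x\tau(A_x)\,\tau(B_x)\leq D\alpha^2 .
\end{equation}
Together with Eq.~\eqref{eq:sep}, these two estimates prove Eq.~\eqref{eq:low1}.

We turn to Eq.~\eqref{eq:low2}. Its right-hand side is smaller than $1/2$, because $\beta\geq6$. We may therefore assume that $0<\epsilon\leq1/2$. Let $C_\ell$ be the Chebyshev polynomial of the first kind of degree $\ell$, and put $p(\lambda)=C_\ell(2\lambda/\epsilon-1)$. We compare two bounds on $\tau(p(T)^2)$.

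First, $p(T)$ is a sum of at most $1+D+\dots+D^\ell\leq2D^\ell$ product operators. Its operator Schmidt decomposition is thus $p(T)=\sum_i\sigma_iX_i\otimes Y_i$, with at most $2D^\ell$ terms and $\sigma_i\geq0$. Here $\{X_i\}$ and $\{Y_i\}$ are orthonormal for the inner product $\tau(X^\dagger Y)$. We have $|\tau(X_iY_i^{\mathsf T})|\leq1$ and $T\ket{\Phi_n}=\ket{\Phi_n}$. Therefore
\begin{equation}\label{eq:rank}
p(1)^2=\bra{\Phi_n}p(T)\ket{\Phi_n}^2\leq\Big(\sum_i\sigma_i\Big)^2\leq2D^\ell\,\tau(p(T)^2).
\end{equation}

Second, $p^2\leq1$ on $[0,\epsilon]$, and $p^2$ is convex on $[\epsilon,1]$. Hence
\begin{equation}
p(\lambda)^2\leq1+\frac{(\lambda-\epsilon)_+}{1-\epsilon}\,p(1)^2\qquad(0\leq\lambda\leq1),
\end{equation}
where $(\cdot)_+$ is the positive part. Let $P$ project onto the eigenspaces of $T$ with eigenvalue larger than $\epsilon$. Using $\Tb\leq\epsilon\id$ and Eq.~\eqref{eq:sep}, we find
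\begin{equation}
\tau\big((T-\epsilon\id)_+\big)=\tau\big(P(\Tb-\epsilon\id)\big)+\tau(P\,\Tg)\leq\tau(\Tg)\leq\frac{\epsilon}{M-1}\leq\frac{2(1-\epsilon)}{M}.
\end{equation}
It follows that $\tau(p(T)^2)\leq1+2p(1)^2/M$.

Insert this in Eq.~\eqref{eq:rank}. Since $8D^\ell\leq M$, we obtain $p(1)^2\leq2D^\ell+p(1)^2/2$, that is, $p(1)^2\leq4D^\ell$. Finally, write $\epsilon=4\zeta/(1+\zeta)^2$ with $\zeta>1$. Then $2/\epsilon-1=(\zeta+\zeta^{-1})/2$, and so $p(1)=(\zeta^\ell+\zeta^{-\ell})/2\geq\zeta^\ell/2$. This gives $\zeta^{2\ell}\leq16D^\ell$, or $\zeta\leq\beta$. The function $4\zeta/(1+\zeta)^2$ decreases for $\zeta\geq1$, which proves Eq.~\eqref{eq:low2}.
\end{proof}

Let $\epsilon^*(b,m)$ be the infimum of the error over all PTPs that send at most $b$ bits and output $m$ pairs, with any number of input pairs. Since output pairs can be discarded, it is nondecreasing in $m$. We call its limit $\epsilon^*(b)$.

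\begin{corollary}\label{cor:opt}
For $s\geq3$ and $q=2^s$,
\begin{equation}
\frac4q\left(1+\frac1q\right)^{-2}\leq\epsilon^*(2s)\leq\frac4q .
\end{equation}
\end{corollary}

\begin{proof}
The upper bound is Corollary~\ref{cor:m}. For the lower bound, use Eq.~\eqref{eq:low2} with $D=q^2$ and $\ell=\lfloor(m-3)/(2s)\rfloor$, and let $m\to\infty$.
\end{proof}

At finite $m\geq2s+3$, the same choice of $\ell$ shows that the error $4/q$ is optimal up to a factor $1+O(1/q+s/m)$. Taking $D=q(q+1)$ gives the same conclusion for the protocol with $q+1$ keys. By Eq.~\eqref{eq:low1}, the protocols of Theorem~\ref{thm:main} are also within about two pairs of the smallest possible sacrifice for their error.

\section{Applications}\label{sec:app}

We now revisit the three tasks considered in~\cite{TBGC}. Throughout, $m=rs-s$.

\subsection{Error detection}

To send $m$ qubits through an untrusted channel, Alice can distribute $m+s$ EPR pairs, run the PTP with Bob, and teleport her state only if the test accepts. With Theorem~\ref{thm:main}, the test costs $s$ pairs and a message of $2s$ bits. The probability that it accepts faulty pairs is at most $4/2^s$, however long the message is. With a fixed number of keys, by contrast, Proposition~\ref{prop:stab} shows that a stabilizer test gives no guarantee once $r\geq c$.

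\subsection{Entanglement purification}

In the model of~\cite{ASY}, the parties know only that their state $\rho$ has fidelity $1-\varepsilon$ with $\ket{\Phi_n}$. Suppose that they run a PTP with error $\epsilon$. Since $T\geq\Phi_n$, it accepts with probability at least $1-\varepsilon$. By Eq.~\eqref{eq:bad}, $\Tr(\Tb\rho)\leq\epsilon\varepsilon$. Theorem~\ref{thm:main} thus gives the following result.

\begin{corollary}
Let $\rho$ be any state of $rs$ qubit pairs with fidelity $1-\varepsilon>0$. With one message of $2s+1$ bits, the parties can run a protocol that fails with probability at most $\varepsilon$ and otherwise outputs $rs-s$ pairs with expected fidelity at least
\begin{equation}
1-\frac{4}{2^s+1}\cdot\frac{\varepsilon}{1-\varepsilon}.
\end{equation}
\end{corollary}

The same argument, applied to the Reed-Solomon family of~\cite{Barnum,TBGC}, gives $2r-1$ in place of $4$.

\subsection{Authentication of quantum messages}

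The encrypt-then-encode scheme of~\cite{Barnum} is usually stated for stabilizer codes. We check that it works with any PTC in the sense of Definition~\ref{def:PTC}.

\begin{protocol}\label{prot:auth}
The secret key consists of uniformly random $k\in\mathcal K$, $y\in\{0,1\}^s$ and an $m$-qubit Pauli operator $\sigma$. Alice encodes the message $\ket\psi$ as $V_k^\dagger(\ket y\otimes\sigma\ket\psi)$. Bob applies $V_k$ and measures the first $s$ qubits. If the outcome is $y$, he accepts and applies $\sigma^\dagger$ to the other qubits.
\end{protocol}

The scheme has error $\epsilon$ if, for every channel acting on the transmitted qubits, Bob accepts a state orthogonal to $\ket\psi$ with probability at most $\epsilon$~\cite{Barnum}. Here $\ket\psi$ may include a reference system that is not transmitted.

\begin{corollary}
With the codes of Theorem~\ref{thm:ptc} and $\mathcal K=GF(q)$, Protocol~\ref{prot:auth} authenticates $m=rs-s$ qubits with $s$ auxiliary qubits, $2m+2s$ key bits and error $4/2^s$.
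\end{corollary}

\begin{proof}
An undisturbed message is clearly recovered. Let an attack $\mathcal E$ have Kraus operators $F_i$, and put
\begin{equation}
F_i^{k,y}=(\bra y\otimes\id)\,V_kF_iV_k^\dagger\,(\ket y\otimes\id).
\end{equation}
For a fixed key, the accepting branch has Kraus operators $\sigma^\dagger F_i^{k,y}\sigma$. Averaging over $\sigma$ removes the cross terms between different Pauli operators. So the averaged branch applies each Pauli operator $\nu$ with weight
\begin{equation}
p_\nu=\frac1{|\mathcal K|\,q}\sum_{k,y,i}\big|2^{-m}\Tr(\nu^\dagger F_i^{k,y})\big|^2,
\end{equation}
and the error is at most $\sum_{\nu\neq\id}p_\nu$.

Now run Protocol~\ref{prot:test} on $(\mathcal E\otimes{\rm id})(\Phi_n)$. Given $k$ and $i$, the outcomes $(y,y)$ leave the unnormalized state $q^{-1/2}(F_i^{k,y}\otimes\id)\ket{\Phi_m}$. Hence $p_\nu$ is also the probability that the PTP accepts and its output is found in the Bell state $(\nu\otimes\id)\ket{\Phi_m}$. By Theorem~\ref{thm:ptc}, $\sum_{\nu\neq\id}p_\nu\leq4/q$.
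\end{proof}

For example, take a message of $10^5$ qubits and $s=25$, so that $r=4001$. The Reed-Solomon family, applied to the whole message as one block, has error $8001/(2^{25}+1)\approx2.4\times10^{-4}$. Protocol~\ref{prot:auth} has error $4/2^{25}\approx1.2\times10^{-7}$, with the same $25$ auxiliary qubits and no more key.

\section{Conclusion}\label{sec:con}

We have constructed efficient PTPs whose error does not grow with the number of EPR pairs tested. They have the same key size and code parameters as the Reed-Solomon family of~\cite{Barnum,TBGC}, and they replace the factor $2r-1$ in its error by $4$. Stabilizer codes cannot achieve this. For long outputs, no LOCC protocol with the same communication can do better, up to a factor $1+O(2^{-s})$.

Some questions remain open. When $s$ does not divide $n$, our protocols either use up to $s-1$ extra pairs or lose a factor $(1+s/2)^4/4$ in the error. For an odd number of bits, our bounds on $\epsilon^*(b)$ differ by a factor of about $\sqrt2$. Finally, the key recycling theorem of~\cite{Portmann} is proved for stabilizer codes, and we have not extended it to the present ones.

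\appendix

\section{The Ramanujan bound for $\Gamma(g)$}\label{app:ram}

Fact~\ref{fact} says that $\Gamma(g)\backslash\mathcal T$ is a Ramanujan diagram in the sense of~\cite{MorDiag}. We recall how it follows from the theory of automorphic forms, in any characteristic.

Let $F=GF(q)(t)$, let $\mathbb A$ be its ring of adeles, and view $K$ as its completion at infinity. Let $U$ be the principal congruence subgroup of level $g$ in the product of the groups $GL_2(R_v)$, where $v$ runs over the finite places and $R_v$ is the ring of integers at $v$. An element of $GL_2(F)\cap U$ has a constant determinant congruent to $1$ modulo $g$, so $GL_2(F)\cap U=\Gamma(g)$. Extension by zero therefore embeds the space of Fact~\ref{fact} in the $U\times GL_2(R)$-invariant part of
\begin{equation}
L^2\big(GL_2(F)K^\times\backslash GL_2(\mathbb A)\big).
\end{equation}
The embedding is isometric up to a constant factor, and it takes $\mathsf A$ to the Hecke operator at infinity.

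By the spectral decomposition for $GL_2$~\cite{Harder,MW}, this space is the orthogonal sum of three parts.
\begin{enumerate}
\item On the cuspidal part, the Hecke eigenvalues have modulus at most $2\sqrt q$. This is Drinfeld's theorem~\cite{Drinfeld}.
\item On the continuous part, which is spanned by unitary Eisenstein series, the Hecke operator acts by $\sqrt q\,(z+z^{-1})$ with $|z|=1$.
\item The residual part is spanned by characters of the determinant. Their eigenvalues are $\pm(q+1)$, because the central character is trivial on $K^\times$.
\end{enumerate}
So the spectrum of $\mathsf A$ lies in $[-2\sqrt q,2\sqrt q]\cup\{\pm(q+1)\}$. If $\mathsf Af=\pm(q+1)f$ and $f$ has finite norm, then equality in the Cauchy-Schwarz inequality forces $f(v')=\pm f(v)$ along every edge. As $\mathcal T$ is connected, such an $f$ is constant on each colour class. This gives Fact~\ref{fact}.

\section{The circuit}\label{app:circ}

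We have $\pi(h_\infty)=\id$, and $\pi(h_k)^{-1}=\pi(w)\pi(u(k))$ for $k\in GF(q)$. The factor $\pi(u(k))$ is a product of $\sigma_x$ gates. It remains to implement $\pi(w)$.

Let $\mathsf{Inv}\ket x=\ket{x^{N-2}}$, which inverts the nonzero elements of $GF(N)$ and fixes $0$. Let $S$ exchange $\ket0$ and $\ket\infty$ and fix the other basis vectors. Then $M_w$ is the product of $S$ and the extension of $\mathsf{Inv}$ that fixes $\infty$. Since $\mathsf{Inv}$ commutes with $J$, Eq.~\eqref{eq:J} gives
\begin{equation}
\pi(w)=\mathsf{Inv}\cdot J^\dagger SJ=\mathsf{Inv}\cdot\big(\id-2\ketbra{z}\big),\qquad\ket z=\frac1{\sqrt2}\left(\ket0+\frac{\sqrt{N+1}-1}{\sqrt N}\ket+\right).
\end{equation}

To apply $J^\dagger SJ$, add one ancilla qubit. Represent $\ket x$ by $\ket0\ket x$ and $\ket\infty$ by $\ket1\ket+$, with the ancilla written first. Then $J$ is the rotation $\ket0\mapsto(\ket0-\sqrt N\ket1)/\sqrt{N+1}$ of the ancilla, controlled on the register being in the state $\ket+$. The exchange $S$ takes three steps:
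\begin{enumerate}
\item Apply a Hadamard gate to every register qubit, controlled on the ancilla.
\item Flip the ancilla if the register is all zero.
\item Repeat the first step.
\end{enumerate}
Since $S$ preserves the image of $J$, undoing the controlled rotation returns the ancilla to $\ket0$. All of this takes $O(n)$ gates, with work qubits for the multiple controls.

The power $x^{N-2}$ is computed reversibly with $O(n)$ field multiplications, each of $O(n^2)$ gates. Because $\mathsf{Inv}$ is an involution, it can be applied in place:
\begin{equation}
(x,0)\mapsto(x,x^{N-2})\mapsto(0,x^{N-2})\mapsto(x^{N-2},0).
\end{equation}
Changes of basis over $GF(2)$ cost $O(n^2)$ gates, so the total is $O(n^3)$.

The circuit can be written down in deterministic polynomial time. An irreducible polynomial of degree $n$ over $GF(2)$ is found by Shoup's algorithm~\cite{Shoup}, and its root serves as $\theta$. The subfield $GF(q)$ is the kernel of the linear map $x\mapsto x^q+x$.

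\end{document}
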